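\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\C{\mathbb C}\def\CP{\mathbb{CP}}
\def\A{\mathcal A}\def\B{\mathcal B}\def\cC{\mathcal C}\def\G{\mathcal G}
\def\M{\mathcal M}\def\cH{\mathcal H}\def\cO{\mathcal O}\def\fu{\mathfrak u}
\def\U{\mathrm U}\def\SU{\mathrm{SU}}\def\SO{\mathrm{SO}}\def\Spin{\mathrm{Spin}}
\def\an{{\rm an}}\def\tp{{\rm top}}\def\ev{{\rm ev}}\def\od{{\rm odd}}
\def\db{\bar\partial}\def\ep{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Tr}{Tr}
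\DeclareMathOperator{\Ker}{Ker}\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Perf}{Perf}

\title{A short proof of orientability for moduli spaces of
$\Spin(7)$-instantons and of sheaves on Calabi--Yau 4-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a compact spin 8-manifold with $\bar\alpha\cup\Sq^2\bar\alpha=0$
for all $\alpha\in H^3(X,\Z)$. The orientability theorem of Cao, Gross and
Joyce, as corrected by Joyce and Upmeier, says that the moduli space $\B_P$ of
connections on any $\U(m)$- or $\SU(m)$-bundle $P\to X$ is orientable. We
deduce this from one explicit homotopy, which shows that the adjoint
representation of $\SU(N)$ is stably complex over the 7-skeleton. The proof
uses no bordism, surgery, excision or index theorem, and it applies to every
real elliptic operator, with no spin hypothesis.

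We also shorten the proof of the Cao--Gross--Joyce comparison theorem, which
transfers the result to coherent sheaves on Calabi--Yau 4-folds.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $X$ be a compact spin Riemannian 8-manifold and $P\to X$ a principal
$\U(m)$- or $\SU(m)$-bundle. Coupling the positive Dirac operator to
connections on $\Ad(P)$ gives a real determinant line bundle on the moduli
space $\B_P$ of connections. An orientation of it orients the moduli space of
$\Spin(7)$-instantons on $P$, when $X$ has a $\Spin(7)$-structure.

Cao, Gross and Joyce \cite[Th.~1.11]{CGJ} stated that this line bundle is
always orientable, extending results of Cao and Leung \cite{CaLe} and Mu\~noz
and Shahbazi \cite{MuSh}. That statement is false for $X=\SU(3)$. Joyce and
Upmeier \cite[Ex.~12.8, Th.~12.6(b)]{JoUp} found the counterexample, and proved
the theorem under a condition $(*)$ on $H^3(X,\Z)$. The corrected statement is
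Theorem $1.11'$ in the Erratum to \cite{CGJ}. Our main purpose is to give a
short proof of it, in the more general form of Theorem \ref{thm1}.

The proof in \cite{JoUp} uses Upmeier's analytic theorem on bordism invariance
of orientations \cite{Upme}, a theory of bordism categories, and calculations
of spin bordism groups up to degree 9 of $B\SU$, $K(\Z,4)$ and related spaces.
Karpov's extension to noncompact 4-folds \cite{Karp} replaces the analysis by
pushforwards in K-theory, and again uses these calculations. Both works also
construct canonical orientations, and \cite{JoUp} treats other Lie groups. We
do not consider those questions.

Our argument is as follows. A complex linear gauge transformation always
preserves orientations. The adjoint action of $\SU(N)$ is not complex linear.
But a complex reflection acts on $\fu(N)$ by scalar multiplication on a
complex vector space, and trivially on its complement, and reflections
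parametrize the 7-skeleton of $\SU(N)$. So over the 7-skeleton we can stably
deform the adjoint action to a complex one. The obstruction to going one
dimension further lies in $H^8(\SU(N),\Z_2)$, and $(*)$ forces this whole group
to pull back to zero on~$X$.

To pass to coherent sheaves one needs the second theorem of Cao, Gross and
Joyce \cite[Th.~1.15]{CGJ}, which is unaffected by the Erratum. We reprove it
as Theorem \ref{thm2}, so that no result of \cite{CGJ} or \cite{JoUp} is used
in any of our proofs.

We recall the definitions in \S\ref{s11}--\S\ref{s12} and state the results in
\S\ref{s13}. The whole proof of Theorem \ref{thm1} is in \S\ref{s2}. The proof
of Theorem \ref{thm2}, in \S\ref{s3}, is independent of it.

\subsection{Moduli spaces of connections and their orientations}
\label{s11}

We follow Joyce, Tanaka and Upmeier \cite[\S1, \S2.4]{JTU}. Manifolds have no
boundary. We take $X$ connected, as components can be treated separately.

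\begin{dfn}\label{def1}
Let $X$ be a compact manifold and $E_\bullet=(E_0,E_1,D)$ a real elliptic
operator $D:\Gamma^\infty(E_0)\to\Gamma^\infty(E_1)$ on $X$. A connection
$\nabla$ on a real vector bundle $W\to X$ gives a twisted operator
$D^\nabla:\Gamma^\infty(W\otimes E_0)\to\Gamma^\infty(W\otimes E_1)$. The lines
\[
\det D^\nabla=\det\Ker D^\nabla\otimes(\det\Coker D^\nabla)^*
\]
form a real line bundle over the space of connections on $W$.

For a principal $G$-bundle $P\to X$, let $\A_P$ be the affine space of
connections, $\G_P$ the gauge group, and $\B_P=[\A_P/\G_P]$ the quotient stack.
Taking $W=\Ad(P)$ gives a $\G_P$-equivariant line bundle on $\A_P$. The
orientations of its fibres form a principal $\Z_2$-bundle
$O_P^{E_\bullet}\to\B_P$. We call $\B_P$ \emph{orientable} if
$O_P^{E_\bullet}$ is trivializable, that is, if the line bundle on $\A_P$ has a
$\G_P$-invariant orientation.
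\end{dfn}

Write $\fu(V)$ for the bundle of skew-Hermitian endomorphisms of a Hermitian
vector bundle $V$. Taking blocks gives
\begin{equation}\label{eq:sum}
\fu(V\oplus V')\cong\fu(V)\oplus\fu(V')\oplus\Hom_\C(V,V').
\end{equation}
The twist of $D$ by the last summand is complex linear, so its kernel and
cokernel are oriented. Thus orientations at two unitary connections determine
one at their direct sum.

\begin{dfn}\label{def2}
Let $\cC=\mathrm{Map}_{C^0}(X,B\U\times\Z)$, an H-space under direct sum
$\Psi:\cC\times\cC\to\cC$. In \cite[\S2.4.2]{JTU} the bundles
$O_P^{E_\bullet}$ for unitary $P$ are stabilized to a principal $\Z_2$-bundle
$O^{E_\bullet}\to\cC$. It pulls back to $O_P^{E_\bullet}$ under the map
classifying the universal bundle on $X\times\B_P$, and has an associative
isomorphism
$\psi:O^{E_\bullet}\boxtimes O^{E_\bullet}\to\Psi^*O^{E_\bullet}$ extending the
rule given by \eqref{eq:sum}. These identifications involve parallel transport
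along homotopies, and are canonical if $O^{E_\bullet}$ is trivializable.
\end{dfn}

\subsection{Calabi--Yau manifolds and moduli of complexes}
\label{s12}

\begin{dfn}\label{def3}
Let $X$ be a smooth projective $\C$-scheme and $\M$ the moduli stack of objects
of $D^b\mathrm{coh}(X)$, which is locally of finite type \cite{ToVa}. A
\emph{family} $(S,F)$ is an affine $\C$-scheme $S$ of finite type with a
perfect complex $F$ on $X\times S$, or equivalently with a morphism $S\to\M$.
The \emph{topological realization} $\M^\tp$ is the homotopy colimit of the
analytic spaces $S^\an$ over all families \cite[\S3]{Blan}. An algebraic
principal $\Z_2$-bundle on $\M$ gives a topological one on $\M^\tp$ with the
same trivializations, and we use one symbol for both.

Now let $(X,\theta)$ be a \emph{Calabi--Yau $4n$-fold}, so that $X$ is connected
of dimension $4n$ and $\theta$ trivializes $K_X$. The derived enhancement of
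$\M$ has a shifted symplectic form $\omega$ \cite{PTVV}, which acts on tangent
complexes by Serre duality. This gives a nondegenerate quadratic form $q$ on
the line bundle $L\to\M$ with fibres $\det\Ext^*(F,F)$. The
\emph{orientation bundle} of Borisov and Joyce \cite[\S2.4]{BoJo} is
$O^\omega=\{l\in L:q(l)=1\}$. As $\Ext^*(F,F')$ and $\Ext^*(F',F)$ are dual,
there is an associative isomorphism
$\phi:O^\omega\boxtimes O^\omega\to\oplus^*O^\omega$ on $\M\times\M$. The sign
conventions in $q$ and $\phi$ are implicit in \cite{CGJ}, and we specify them
in \S\ref{s31}.
\end{dfn}

\subsection{The main results}
\label{s13}

A bar over an integral cohomology class denotes reduction mod 2.

\begin{thm}\label{thm1}
Let $X$ be a compact manifold of dimension at most $8$ such that
\begin{itemize}
\item[$(*)$] $\bar\alpha\cup\Sq^2\bar\alpha=0$ in $H^8(X,\Z_2)$ for every
$\alpha\in H^3(X,\Z)$,
\end{itemize}
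and let $E_\bullet$ be any real elliptic operator on $X$. Then $\B_P$ is
orientable for every principal $\U(m)$- or $\SU(m)$-bundle $P\to X$, and
$O^{E_\bullet}\to\cC$ is trivializable.
\end{thm}

In dimension 8 the map $\int_X:H^8(X,\Z_2)\to\Z_2$ is an isomorphism, so $(*)$
is the condition of Joyce and Upmeier. Theorem $1.11'$ of \cite{CGJ} is the
case where $X$ is spin and $E_\bullet=\slashed D_+$. In lower dimensions $(*)$
is automatic.

\begin{thm}[{\cite[Th.~1.15]{CGJ}}]\label{thm2}
{\bf(a)} For a smooth projective $\C$-scheme $X$, the universal complex induces
a morphism of H-spaces
$\Gamma:\M^\tp\to\cC=\mathrm{Map}_{C^0}(X^\an,B\U\times\Z)$, natural up to
homotopy, which preserves classes in $K^0(X^\an)$.

\smallskip\noindent{\bf(b)} If $(X,\theta)$ is a Calabi--Yau $4n$-fold and
$E_\bullet=\slashed D_+$, there is an isomorphism
$\gamma:O^\omega\to\Gamma^*O^{E_\bullet}$ of principal $\Z_2$-bundles on
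$\M^\tp$.

\smallskip\noindent{\bf(c)} If in addition $O^{E_\bullet}$ is trivializable,
there is a canonical such $\gamma$, and it identifies $\phi$ with $\psi$. So
orientations on the components of $\cC$ induce orientations on $\M$ which obey
the same sign rules under direct sum.
\end{thm}

\begin{cor}
{\bf(a)} On a compact $\Spin(7)$-manifold satisfying $(*)$, all moduli spaces
of irreducible $\Spin(7)$-instantons with group $\U(m)$ or $\SU(m)$ are
orientable, as manifolds or derived manifolds.

\smallskip\noindent{\bf(b)} For a Calabi--Yau $4$-fold satisfying $(*)$, the
bundle $O^\omega\to\M$ is trivializable, and Theorem {\rm\ref{thm2}(c)} applies.
\end{cor}

\begin{proof}
In (a) the orientation bundle is that of the deformation operator, the twist by
$\Ad(P)$ of the real elliptic operator
${\rm d}+{\rm d}_7^*:\Gamma^\infty(\Lambda^0\oplus\Lambda^2_7)\to
\Gamma^\infty(\Lambda^1)$. Theorem \ref{thm1} gives it a gauge-invariant
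orientation. For (b), combine the two theorems.
\end{proof}

\begin{rem}
{\bf(a)} Step 1 of \S\ref{s2} is a standard stabilization argument, going back
to Donaldson \cite{Dona}; see also \cite[\S2]{JTU}. Maps $X\to\SU(4)$ and the
class $p_3\cup p_5$ are already central in \cite[\S2]{CGJ}. The adjoint bundle
is viewed as an operation from complex to real K-theory in \cite[\S2.4.4]{JTU}
and \cite{Karp}. What we have not found in earlier work on this problem is
Lemma \ref{lem:rot} and its use in Step 3.

\smallskip\noindent{\bf(b)} In \S\ref{s3}, the comparison for vector bundles by
Hodge theory follows the method of \cite[\S3.5]{CGJ}; see also \cite{CaLe}. The
simplification is in passing to complexes. For this \cite{CGJ} uses
homotopy-theoretic group completions, and theorems of Friedlander--Walker,
Blanc and Antieau--Heller identifying $\M^\tp$ with one. We use only
Grothendieck groups and patching in the style of Milnor \cite[\S2]{Miln}.
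Another approach, through pushforwards in K-theory, is in \cite{Karp}.
\end{rem}

\section{Proof of Theorem \ref{thm1}}
\label{s2}

There are three steps.

\smallskip\noindent{\bf Step 1.} Each orthogonal gauge transformation $g$ acts
on orientations by a sign $\ep(g)$. We reduce to showing that
$\ep(\Ad\Phi)=1$ for all maps $\Phi:X\to\SU(N)$.

\smallskip\noindent{\bf Step 2.} We define two orthogonal representations $A,B$
of $\SU(N)$, with $\ep(A\circ\Phi)=\ep(\Ad\Phi)$ and $\ep(B\circ\Phi)=1$, and
write down a homotopy between them over the 7-skeleton.

\smallskip\noindent{\bf Step 3.} We use $(*)$ to show that $A\circ\Phi$ and
$B\circ\Phi$ are homotopic on all of $X$.

\smallskip
For $z\in S^1\subset\C$ and a line $\ell\subset\C^N$, let $R(z,\ell)\in\U(N)$
act as $z$ on $\ell$ and as $1$ on $\ell^\perp$. Fix a line $\ell_0$, and define
\[
\rho:\Sigma\CP^{N-1}=S^1\wedge\CP^{N-1}\longrightarrow\SU(N),\qquad
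\rho(z,\ell)=R(z,\ell)R(z,\ell_0)^{-1}.
\]
We will use three classical facts.
\begin{itemize}
\item[(T1)] The map $\rho$ embeds $\Sigma\CP^{N-1}$ as a subcomplex of a CW
structure on $\SU(N)$ whose remaining cells have dimension at least 8. Also
$H^*(\SU(N),\Z)=\Lambda_\Z[p_3,p_5,\ldots,p_{2N-1}]$, where $\rho^*p_{2k+1}$ is
the suspension of $h^k$, for $h$ a generator of $H^2(\CP^{N-1},\Z)$. See
\cite{Yoko} or \cite[Ch.~IV]{StEp}.
\item[(T2)] $\pi_8(\SO(r))\cong\Z_2$ for $r\geqslant10$. See \cite{Bott}.
\item[(T3)] Given two maps from a CW complex $Y$ to a connected Lie group $H$,
a homotopy between them over the 7-skeleton determines an obstruction class in
$H^8(Y,\pi_8(H))$, natural under cellular maps. If this class vanishes, the two
maps are homotopic over the 8-skeleton. See \cite[\S\S33--34]{Stee}.
\end{itemize}

\subsection{Step 1: Reduction to maps $X\to\SU(N)$}

Let $W\to X$ be a Euclidean vector bundle. The orthogonal connections on $W$
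form an affine space, so the line bundle $\det D^\nabla$ over it has exactly
two orientations. For an orthogonal automorphism $g$ of $W$, put $\ep(g)=1$ if
$g$ preserves them, and $\ep(g)=-1$ if it exchanges them. Then $\B_P$ is
orientable if and only if $\ep(\Ad g)=1$ for all $g\in\G_P$.

\begin{lem}\label{lem:sign}
{\bf(i)} $\ep(g)$ depends only on the homotopy class of $g$, and $\ep(1)=1$.

\noindent{\bf(ii)} $\ep(g\oplus g')=\ep(g)\ep(g')$.

\noindent{\bf(iii)} If $W$ is a Hermitian vector bundle and $g$ is unitary, then
$\ep(g)=1$.
\end{lem}

\begin{proof}
Part (i) holds as the gauge group acts continuously on the determinant line
bundle. The sign can be computed on any nonempty invariant affine subspace of
connections. For (ii) use the direct sum connections, over which
$\det D^{\nabla\oplus\nabla'}\cong\det D^\nabla\otimes\det D^{\nabla'}$
equivariantly. For (iii) use the unitary connections. For these $D^\nabla$ is
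complex linear, and the complex orientations of its kernel and cokernel give a
continuous, $g$-invariant orientation.
\end{proof}

Let $V$ be the rank $m$ Hermitian bundle associated to $P$, and regard
$g\in\G_P$ as an automorphism of $V$. Since $\fu(V)$ is $\Ad(P)$ or
$\Ad(P)\oplus\underline\R$, we may compute $\ep(\Ad g)$ on $\fu(V)$. By
\eqref{eq:sum} and Lemma \ref{lem:sign}(ii),(iii), for any unitary automorphism
$g'$ of another Hermitian bundle we have
\begin{equation}\label{eq:add}
\ep(\Ad(g\oplus g'))=\ep(\Ad g)\,\ep(\Ad g').
\end{equation}
Choose $V'$ and a unitary trivialization
$V\oplus V'\oplus\underline\C\cong\underline\C^N$ with $N\geqslant4$. Then
$\Phi=g\oplus1\oplus(\det g)^{-1}$ is a smooth map $X\to\SU(N)$. The second and
third summands have trivial adjoint action, so \eqref{eq:add} gives
$\ep(\Ad g)=\ep(\Ad\Phi)$. Thus all the $\B_P$ are orientable provided that
\begin{equation}\label{eq:goal}
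\ep(\Ad\Phi)=1\quad\text{for all smooth $\Phi:X\to\SU(N)$, $N\geqslant4$.}
\end{equation}

The claim about $\cC$ then follows too. Free homotopy classes of loops in $\cC$
are elements of $K^0(X\times S^1)$, and $\psi$ shows that the monodromy of
$O^{E_\bullet}$ is a homomorphism $K^0(X\times S^1)\to\{\pm1\}$. This group is
generated by vector bundles. After choosing a unitary connection, a vector
bundle on $X\times S^1$ gives a loop in some $\B_P$, so its monodromy is
trivial.

\subsection{Step 2: A homotopy over the 7-skeleton}

Give $W=\fu(N)\oplus\C\oplus\End(\C^N)$ the Euclidean structure defined by the
Hilbert--Schmidt norms. Define homomorphisms $A,B:\U(N)\to\SO(W)$ by
\[
A(g)(x,w,y)=(gxg^{-1},\,\det(g)w,\,y),\qquad B(g)(x,w,y)=(x,\,w,\,gy).
\]
By Lemma \ref{lem:sign}, every smooth $\Phi:X\to\SU(N)$ satisfies
\begin{equation}\label{eq:AB}
\ep(A\circ\Phi)=\ep(\Ad\Phi),\qquad\ep(B\circ\Phi)=1.
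\end{equation}

\begin{lem}\label{lem:rot}
The maps $A\circ\rho$ and $B\circ\rho:\Sigma\CP^{N-1}\to\SO(W)$ are homotopic.
\end{lem}

\begin{proof}
For a line $\ell$, let $\pi_\ell$ be the orthogonal projection onto $\ell$, and
put $T_\ell=\Hom(\C^N,\ell)\subset\End(\C^N)$. Write each $y\in T_\ell$ as
$y=u+w\pi_\ell$, where $u=y(1-\pi_\ell)\in\Hom(\ell^\perp,\ell)$ and $w\in\C$.
Define real linear isometric embeddings $j_0,j_1:T_\ell\to W$ by
\[
j_0(y)=\bigl(\tfrac1{\sqrt2}(u-u^*),\,w,\,0\bigr),\qquad j_1(y)=(0,\,0,\,y).
\]

Let $R=R(z,\ell)$. Conjugation by $R$ sends $u-u^*$ to $zu-(zu)^*$ and fixes
$\fu(\ell)\oplus\fu(\ell^\perp)$, and $\det R=z$. Hence $A(R)$ sends $j_0(y)$ to
$j_0(zy)$, and is the identity on $j_0(T_\ell)^\perp$. Left multiplication by
$R$ is $z$ on $T_\ell$ and $1$ on $\Hom(\C^N,\ell^\perp)$. Hence $B(R)$ sends
$j_1(y)$ to $j_1(zy)$, and is the identity on $j_1(T_\ell)^\perp$.

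The images of $j_0,j_1$ are orthogonal, so
$j_t=\cos(\pi t/2)j_0+\sin(\pi t/2)j_1$ is an isometric embedding for all
$t\in[0,1]$. Let $H_t(z,\ell)\in\SO(W)$ send $j_t(y)$ to $j_t(zy)$ and be the
identity on $j_t(T_\ell)^\perp$. This is continuous in $(t,z,\ell)$, with
$H_0=A\circ R$, $H_1=B\circ R$ and $H_t(1,\ell)=1$. The product
\[
H_t(z,\ell)\,H_t(z,\ell_0)^{-1}
\]
equals $1$ if $z=1$ or $\ell=\ell_0$, so it descends to $S^1\wedge\CP^{N-1}$.
As $A,B$ are homomorphisms, it is a homotopy from $A\circ\rho$ to $B\circ\rho$.
\end{proof}

\subsection{Step 3: The obstruction in degree 8}

By Lemma \ref{lem:rot} and (T1), the maps $A,B:\SU(N)\to\SO(W)$ are homotopic
over the 7-skeleton. As $\dim W\geqslant10$, (T2) and (T3) give an obstruction
class
\[
o\in H^8(\SU(N),\Z_2)=\{0,\ \bar p_3\cup\bar p_5\}.
\]
We do not need to know which element it is. Since $\Sq^2\bar h=\bar h^2$, and
$\Sq^2$ commutes with suspension, and $\rho^*$ is injective in degree 5, we have
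$\bar p_5=\Sq^2\bar p_3$.

Let $\Phi:X\to\SU(N)$ be smooth, and put $\alpha=\Phi^*p_3\in H^3(X,\Z)$. By
$(*)$,
\[
\Phi^*(\bar p_3\cup\bar p_5)=\bar\alpha\cup\Sq^2\bar\alpha=0,
\]
so $\Phi^*o=0$. Triangulate $X$ and apply (T3) to a cellular approximation of
$\Phi$. As $\dim X\leqslant8$, we find that $A\circ\Phi$ and $B\circ\Phi$ are
homotopic, and hence smoothly homotopic. Lemma \ref{lem:sign}(i) and
\eqref{eq:AB} now give
\[
\ep(\Ad\Phi)=\ep(A\circ\Phi)=\ep(B\circ\Phi)=1.
\]
This is \eqref{eq:goal}, and Theorem \ref{thm1} is proved.\qed

\begin{rem}
We used $(*)$ only to see that $\Phi^*p_3\cup\Phi^*p_5$ vanishes mod 2. So the
conclusion also holds for every compact oriented 8-manifold with $b_3(X)=0$,
since this product is then a torsion element of $H^8(X,\Z)\cong\Z$.
\end{rem}

\section{Proof of Theorem \ref{thm2}}
\label{s3}

\subsection{Proof of (a), and sign conventions}
\label{s31}

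Let $\Perf_\C$ be the stack of perfect complexes on a point. By Blanc
\cite[\S\S3--4]{Blan}, topological realization preserves finite products, and
there is an equivalence of H-spaces $\Perf_\C^\tp\simeq B\U\times\Z$ extending
the standard maps on the spaces $B\mathrm{GL}(r,\C)$. As in \cite{CGJ}, realize
the universal morphism $X\times\M\to\Perf_\C$ and let $\Gamma$ be the adjoint
map. The universal morphism preserves direct sums, and its restriction to
$X\times\{F\}$ classifies $F$. This proves (a). It also shows that for a family
of vector bundles $(S,V)$, the composite $S^\an\to\M^\tp\to\cC$ classifies the
topological bundle underlying $V$.

From now on $(X,\theta)$ is a Calabi--Yau $4n$-fold with a Ricci-flat K\"ahler
metric. We fix the following conventions.

\smallskip\noindent{\bf Determinants.} For a bounded complex $(K,d)$ of vector
bundles put $\det K=\det K^\ev\otimes(\det K^\od)^*$. At a point $s$, split
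$K_s$ as the sum of $H^*(K_s)$ and an exact complex $Q$, and choose a
contraction $\eta$ of $Q$ with $\eta^2=0$. The isomorphism
$d+\eta:Q^\ev\to Q^\od$ identifies $\det K_s$ with $\det H^*(K_s)$,
independently of choices. Under these identifications a quasi-isomorphism
induces a continuous isomorphism of determinant lines, as locally it becomes an
isomorphism after removing exact summands; compare \cite{KnMu}. We reorder
factors by the Koszul rule, and use the same conventions for real operators. If
$K^\vee$ has the transposed differential, then dual bases give
$\det K^\vee\cong(\det K)^*$, compatibly with passing to cohomology.

\smallskip\noindent{\bf Quadratic spaces.} An \emph{orientation} of a complex
vector space $H$ with a nondegenerate symmetric form is one of the two elements
$\pm e_1\wedge\cdots\wedge e_r$, for $(e_i)$ an orthonormal basis. It is the
same as an orientation of any positive definite real form $H_\R\subset H$. If
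$H=I\oplus I'$ with $I,I'$ isotropic, then the projection $H_\R\to I$ is
bijective, so the complex orientation of $I$ orients $H$. This does not depend
on $H_\R$, as the space of positive real forms is connected. We say that $H$ is
\emph{oriented by $I$}; compare \cite[\S2]{OhTh}.

\smallskip\noindent{\bf The form $q$.} For $\xi\in\Ext^k(F,F)$ and
$\zeta\in\Ext^{4n-k}(F,F)$ put
\begin{equation}\label{eq:b}
b(\xi,\zeta)=-c\,(-1)^{k(k+1)/2}\int_X\Tr(\xi\wedge\zeta)\wedge\theta,
\end{equation}
with a constant $c>0$ fixed in \S\ref{s32}. This is the Serre pairing, with
signs chosen to make it symmetric on both $\Ext^\ev$ and $\Ext^\od$. In a
family, if $K$ computes $\Ext^*(F,F)$, then $b$ is induced by a
quasi-isomorphism $K\to K^\vee[-4n]$, and $q$ is its determinant. So
$O^\omega|_F$ is the product of the $\Z_2$-torsors of orientations of
$\Ext^\ev(F,F)$ and $\Ext^\od(F,F)$. Other conventions multiply $q$ by a locally
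constant function, which does not change the isomorphism class of $O^\omega$.

\smallskip\noindent{\bf The isomorphism $\phi$.} The space
$\Ext^*(F\oplus F',F\oplus F')$ is the orthogonal sum of $\Ext^*(F,F)$,
$\Ext^*(F',F')$ and $\Ext^*(F,F')\oplus\Ext^*(F',F)$. We normalize $\phi$ by
orienting the even and odd parts of the last summand by those of
$\Ext^*(F,F')$. It is associative, since complex orientations respect direct
sums. To check continuity, note that in a family the last summand is the
cohomology of some $K\oplus K^\vee[-4n]$, whose even and odd parts are
continuously oriented by those of $K$. On an exact summand
$Q\oplus Q^\vee[-4n]$ of a fibre, with transposed contractions, $d+\eta$ is an
isometry preserving both factors, so it preserves these orientations. They
therefore induce the stated ones on cohomology.

\subsection{The comparison for vector bundles}
\label{s32}

We use the usual model for spinors on $X$. The complex spinor bundles are
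$\Lambda^{0,\ev}$ and $\Lambda^{0,\od}$, and the Dirac operator is a positive
multiple of $\db+\db^*$. Consider the pointwise symmetric form
$\beta(\xi,\zeta)=c(-1)^{k(k+1)/2}\xi\wedge\zeta\wedge\theta/\mathrm{vol}$,
pairing $\Lambda^{0,k}$ with $\Lambda^{0,4n-k}$. Define an antilinear map
$\tau$ by $\beta(\xi,\tau\zeta)=\langle\xi,\zeta\rangle$, and choose $c$ so
that $\tau$ is an isometry. Symmetry of $\beta$ gives $\tau^2=1$. By Stokes'
Theorem $\db$ is symmetric for $\int_X\beta\,\mathrm{vol}$, so
$\tau\db^*=\db\tau$. Hence $\tau$ commutes with $\db+\db^*$, and so with
Clifford multiplication. Its fixed subbundles are the real spinor bundles
$S_\pm$.

Now let $V$ be a Hermitian holomorphic bundle, and tensor $\tau$ with the
involution $u\mapsto-u^*$ of $\End V$. By the same calculation we obtain a real
structure on $\Omega^{0,*}(\End V)$ commuting with $\db+\db^*$. Its real part is
$\Gamma^\infty(\fu(V)\otimes(S_+\oplus S_-))$, on which \eqref{eq:b} is the
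$L^2$ inner product. By Hodge theory, the kernel and cokernel of $\slashed D_+$
twisted by the Chern connection on $\fu(V)$ are therefore positive real forms of
$\Ext^\ev(V,V)$ and $\Ext^\od(V,V)$. This defines an isomorphism of torsors
\[
\lambda_V:O^\omega|_V\longrightarrow O^{E_\bullet}_P|_{[\nabla]},
\]
where $P$ is the unitary frame bundle of $V$ and $\nabla$ the Chern connection.

\begin{prop}\label{prop:vb}
The isomorphisms $\lambda_V$ are continuous in families of vector bundles
$(S,V)$ and under change of Hermitian metric. They identify $\phi$ with $\psi$.
\end{prop}

\begin{proof}
Take any metrics on the bundles $V_s$ whose derivatives along $X$ are all
continuous in $s\in S^\an$. Choose a finite affine cover $(U_i)$ of $X$. By
\cite[\S5]{Mumf}, there is a bounded complex $K$ of vector bundles on $S$ with a
map to the \v Cech complex of $\End V$ for $(U_i\times S)$ which is a
quasi-isomorphism at every $s$. Thus $L|_S=\det K$. A partition of unity for
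$(U_i)$ gives the usual map from \v Cech cochains to Dolbeault forms. Composing,
we get quasi-isomorphisms $K_s\to\Omega^{0,*}(\End V_s)$, continuous in $s$.

Near a given point of $S^\an$, choose $a>0$ outside the spectrum of the
Laplacians $(\db+\db^*)^2$. The eigenspaces with eigenvalue less than $a$ form a
complex $\cH$ of continuous vector bundles of finite rank. Orthogonal projection
gives a quasi-isomorphism $K\to\cH$, so $L\cong\det\cH$ continuously. This
identifies $q$ with the determinant of $b|_\cH$, since both can be computed on
cohomology. Now $\cH$ has a positive real form $\cH_\R$, and $\det\cH_\R$ is the
determinant line bundle of the twisted Dirac operators. We obtain a continuous
local isomorphism $O^\omega\cong O_P^{E_\bullet}$.

At each $s$ this isomorphism is $\lambda_{V_s}$. Indeed, in passing to harmonic
forms, the eigenspace with eigenvalue $\mu>0$ is removed from $\det\cH$ using
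$\db+\mu^{-1}\db^*$, and from $\det\cH_\R$ using $\db+\db^*$. The determinants of
these two maps differ by a positive factor. This proves continuity in $s$. The
same argument over $S^\an\times[0,1]$ applies to a path of metrics.

Finally, on $V\oplus V'$ the map $\psi$ orients the real off-diagonal harmonic
forms by projecting them to the complex space $\Ext^*(V,V')$, as in
\eqref{eq:sum}. This is also the definition of $\phi$.
\end{proof}

\subsection{Proof of (b) and (c)}

We need two facts about perfect complexes on $X\times S$.
\begin{itemize}
\item[(K1)] Each is quasi-isomorphic to a bounded complex of vector bundles, as
$X\times S$ is quasi-projective \cite[Prop.~2.3.1]{ThTr}. So their Grothendieck
group $K_0(X\times S)$ is that of vector bundles.
\item[(K2)] Given a distinguished triangle
$F'\to F\to F''\xrightarrow{e}F'[1]$, the complex $\mathrm{Cone}(te)[-1]$ on
$X\times S\times\mathbb A^1$ restricts to $F$ at $t=1$ and to $F'\oplus F''$ at
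$t=0$. It is a vector bundle if $F',F''$ are.
\end{itemize}

\begin{lem}\label{lem:loop}
Every loop in $\M^\tp$ is freely homotopic to the image of a loop in $S^\an$,
for some family $(S,F)$.
\end{lem}

\begin{proof}
Since $\M^\tp$ is the homotopy colimit of the spaces $S^\an$, any loop is
homotopic to a cyclic chain of paths from $x_i$ to $y_i$ in $S_i^\an$, for
families $(S_i,F_i)$ indexed by $i\in\Z/k$, linked by isomorphisms
$F_i|_{y_i}\cong F_{i+1}|_{x_{i+1}}$. We may take $k$ even by inserting a
constant family, and $x_i\ne y_i$ by replacing $S_i$ with
$S_i\times\mathbb A^1$.

Let $(S',F')$ and $(S'',F'')$ be the disjoint unions of the even and the odd
numbered families. The end points embed a reduced scheme $Z$ of $k$ points in
both $S'$ and $S''$, and the links give $F'|_Z\cong F''|_Z$. Put
\[
S=\mathrm{Spec}\bigl(\cO(S')\times_{\cO(Z)}\cO(S'')\bigr),\qquad
F=\mathrm{Cone}\bigl(F'\oplus F''\to F'|_Z\bigr)[-1],
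\]
where the complexes are pushed forward to $X\times S$, and the arrow is the
difference of the two restrictions. Then $S$ is of finite type by the
Artin--Tate Lemma, and the paths join up to a loop in $S^\an$. It remains to see
that $F$ is perfect, and that its maps to $F',F''$ induce isomorphisms over
$S',S''$.

This is clear away from $X\times Z$. At a point of $X\times Z$, represent
$F',F''$ by minimal finite free complexes over the local rings. Their
restrictions to $X\times Z$ are still minimal, so the given quasi-isomorphism
between the restrictions is represented by an isomorphism of complexes. By
Nakayama's Lemma we can choose bases which correspond under it. The matrices of
the differentials then agree on $X\times Z$, so they define a finite free complex
over the local ring of $X\times S$. This complex represents $F$, and restricts
to $F'$ and $F''$.
\end{proof}

Let $\Delta\to\M^\tp$ be the principal $\Z_2$-bundle of fibrewise isomorphisms
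$O^\omega\to\Gamma^*O^{E_\bullet}$. By (a), $\phi$ and $\psi$ induce an
isomorphism
\begin{equation}\label{eq:Delta}
\Delta\boxtimes\Delta\cong\oplus^*\Delta.
\end{equation}

For (b) we must show that $\Delta$ is trivial. Given a family $(S,F)$, let
$w(F)\in H^1(S^\an,\Z_2)$ be the class of the pullback of $\Delta$. By
\eqref{eq:Delta} it is additive in direct sums. By (K2) and homotopy invariance
it is additive in triangles, so it defines a homomorphism on $K_0(X\times S)$.
This vanishes on vector bundles by Proposition \ref{prop:vb}, and hence
everywhere by (K1). Lemma \ref{lem:loop} now shows that $\Delta$ has trivial
monodromy around every loop. This proves (b).

For (c), suppose that $O^{E_\bullet}$ is trivializable. Then parallel transport
in $O^{E_\bullet}$ is independent of paths, so \eqref{eq:Delta} is canonical and
associative. The monoid $\pi_0(\M^\tp)$ consists of complexes on $X$ modulo
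deformation. By (K2) it is a group, as $F\oplus F[1]$ deforms to $0$, and the
relations defining $K_0(X)$ hold in it. Hence
\begin{equation}\label{eq:pi0}
\pi_0(\M^\tp)=K_0(X)\big/\bigl\langle[V_s]-[V_{s'}]\bigr\rangle,
\end{equation}
where $(S,V)$ runs over families with $S$ connected and $s,s'\in S^\an$. By (K1)
it is enough to use families of vector bundles.

Since $\Delta$ is trivial, \eqref{eq:Delta} makes $\pi_0(\Delta)$ a central
extension of this group by $\Z_2$. An isomorphism $\gamma$ identifying $\phi$
with $\psi$ is exactly a splitting of the extension. By Proposition
\ref{prop:vb}, each vector bundle $V$ on $X$ gives an element
$\lambda_V\in\pi_0(\Delta)$. It is independent of the metric, is constant in
connected families, and satisfies
$\lambda_V\lambda_{V'}=\lambda_{V\oplus V'}=\lambda_{V'}\lambda_V$. By (K2) it
is multiplicative in short exact sequences. So $V\mapsto\lambda_V$ extends
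uniquely to a homomorphism $K_0(X)\to\pi_0(\Delta)$, which kills the relations
in \eqref{eq:pi0} and gives a splitting.

Thus there is exactly one $\gamma$ which identifies $\phi$ with $\psi$ and
equals $\lambda_V$ at every vector bundle $V$. This proves (c).\qed

\end{document}
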